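\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\intd}{\,\mathsf{d}}
\newcommand{\entropy}{\mathsf{h}}
\newcommand{\press}{\mathsf{P}}
\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\good}{\mathcal{G}}
\newcommand{\suff}{\mathcal{S}}
\newcommand{\crit}{\mathcal{K}}
\newcommand{\vtx}{\mathsf{vtx}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cut}[1]{\langle #1\rangle}

\title{Unique equilibrium states for intermediate beta transformations:\\ a sharp criterion}
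\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which transitive intermediate beta shifts have a unique equilibrium state for every potential with the Bowen property. The exceptions are exactly those with lacunary cutting times, and they form an uncountable set of parameters of Hausdorff dimension zero. For potentials with the Walters property, and in particular for H\"older potentials, there are no exceptions.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $T$ be a continuous self-map of a compact metric space and let $\phi$ be a continuous real function on that space, called a \define{potential}. An \define{equilibrium state} for $\phi$ is an invariant Borel probability measure at which
\[
\mu\mapsto \entropy(T,\mu)+\int\phi\intd\mu
\]
is largest. On a subshift equilibrium states always exist. Bowen~\cite{Bow} proved that there is only one if the subshift has specification and the Birkhoff sums of $\phi$ have bounded distortion, a condition now called the Bowen property. Most beta shifts lack specification, yet Climenhaga and Thompson~\cite{CT} showed that Bowen's conclusion holds for all of them. We ask when it holds for intermediate beta shifts.

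Fix $0\le\alpha<1$ and $\beta>1$. The \define{intermediate beta transformation} with these parameters is the map
\[
F(x)=\beta x+\alpha \bmod 1
\]
of $[0,1)$. The itinerary of $x$ is the sequence whose $n$th letter is $\lfloor\beta F^{n-1}(x)+\alpha\rfloor$. With $\ell=\lceil\alpha+\beta\rceil-1$, the closure of the set of itineraries is a subshift $\Sigma$ of $\{0,\dots,\ell\}^\N$, the \define{intermediate beta shift}. Let $a$ be the itinerary of $0$ and let $b$ be the limit of the itinerary of $x$ as $x\nearrow1$. As in \cite{CLR}, we call $F$ \define{transitive} if, for every open interval $J$, finitely many of the sets $F^n(J)$ cover $[0,1)$. This is always so when $\beta>2$ \cite[Section~3.3]{CLR}.

Carapezza, L\'opez and Robertson~\cite{CLR} proved that every H\"older potential on $\Sigma$ has a unique equilibrium state provided that $\beta>2$ and only finitely many initial segments of $b$ occur in $a$. Their argument uses only the Bowen property of the potential. We replace their hypothesis on $a$ and $b$ by one that is necessary and sufficient.

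Call $n\in\N$ a \define{cutting time} of $a$ if the word $a_1\cdots a_{n-1}$ can be followed in $\Sigma$ by at least two letters, and call it \define{multiple} if there are at least three. Make the same definitions for $b$. The cutting times of $a$ and $b$ form infinite sequences $A_1<A_2<\cdots$ and $B_1<B_2<\cdots$.

\begin{definition}
The pair $(\alpha,\beta)$ is \define{lacunary} if only finitely many cutting times are multiple and
\[
\liminf_{i\to\infty}\frac{A_{i+1}}{A_i}>1,\qquad \liminf_{i\to\infty}\frac{B_{i+1}}{B_i}>1 .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Fix $0\le\alpha<1$ and $\beta>1$ with $F$ transitive. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every potential on $\Sigma$ with the Bowen property has a unique equilibrium state.
\item Every equilibrium state of every potential on $\Sigma$ with the Bowen property has positive entropy.
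\item The pair $(\alpha,\beta)$ is not lacunary.
\end{enumerate}
\end{theorem}

The hypothesis of \cite{CLR} forces $A_{i+1}-A_i$ to be bounded (see Lemma~\ref{lem:cut}), whereas (iii) holds as soon as $A_{i+1}-A_i=o(A_i)$ along a subsequence. Under the slightly stronger regularity condition of Walters~\cite{Wal2}, recalled in Section~\ref{sec:prelim}, no condition on the cutting times is needed.

\begin{theorem}\label{thm:walters}
Fix $0\le\alpha<1$ and $\beta>1$ with $F$ transitive. Every potential on $\Sigma$ with the Walters property, in particular every H\"older potential, has a unique equilibrium state. It has positive entropy.
\end{theorem}

The exceptional parameters in Theorem~\ref{thm:main} are very rare, but they occur even when $\beta>2$. Thus the theorem of Climenhaga and Thompson does not extend to all transitive intermediate beta shifts, and ``Walters'' cannot be replaced by ``Bowen'' in Theorem~\ref{thm:walters}.

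\begin{theorem}\label{thm:size}
The set of lacunary pairs has Hausdorff dimension zero. It contains uncountably many pairs with $2<\beta<3$.
\end{theorem}

We now describe related work. Walters~\cite{Wal1} proved uniqueness for Lipschitz potentials on beta shifts. For piecewise monotonic maps, Denker, Keller and Urba\'nski~\cite{DKU} proved uniqueness for potentials of bounded distortion whose supremum is less than their pressure. The difficulty is to establish a gap of this kind. Buzzi~\cite{Buz} did so for H\"older potentials of continuous transitive piecewise monotonic maps, and conjectured that continuity is unnecessary. Climenhaga and Cyr~\cite{CC} gave a criterion for the gap that covers factors of beta shifts, and singled out intermediate beta transformations as an open case of the conjecture. Theorem~\ref{thm:walters} settles that case. For the set of parameters with specification see \cite{OS,Tak}, and for weak Gibbs properties see \cite{Yam}.

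Several of our tools are borrowed. The graph in Section~\ref{sec:graph} and its description by cutting times go back to Hofbauer~\cite{Hof79,Hof80}; we use the coordinates of \cite{CLR}. As in \cite{CLR}, uniqueness is deduced from a pressure gap by means of \cite{CT}. The masses in Section~\ref{subsec:mass} come from the usual Patterson-type construction of conformal measures~\cite{DU}. Our potential with two equilibrium states is of the kind introduced by Hofbauer~\cite{Hof77} and studied near substitution subshifts in \cite{BL,BCHL}. On the full shift such potentials do not have the Bowen property, but on a lacunary intermediate beta shift ours does.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:graph} describes $\Sigma$ in terms of cutting times. Theorems~\ref{thm:main}, \ref{thm:walters} and \ref{thm:size} are proved in Sections~\ref{sec:main}, \ref{sec:walters} and \ref{sec:example} respectively.

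\section{Preliminaries}\label{sec:prelim}

For the standard facts in this section see \cite{WalBook}.

\subsection{Subshifts}

Write $\sigma$ for the shift, $\preceq$ for the lexicographic order and $x_i^j$ for $x_i\cdots x_j$. The \define{language} $\lang$ is the set of words occurring in $\Sigma$, including the empty word. A word $w$ has length $|w|$, and $[w]$ is the set of sequences in $\Sigma$ beginning with $w$. A set of words is \define{prefix-free} if no member is a prefix of another.

\subsection{Pressure}

For a potential $\phi$ put $S_n\phi=\sum_{i<n}\phi\circ\sigma^i$ and $\phi(w)=\sup_{[w]}S_{|w|}\phi$. The \define{pressure} of $\mathcal H\subset\lang$ is
\[
\press(\phi,\mathcal H)=\limsup_{n\to\infty}\frac1n\log\sum_{w\in\mathcal H,\ |w|=n}e^{\phi(w)} .
\]
By the variational principle $\press(\phi)=\press(\phi,\lang)$ is the maximum of $\entropy(\sigma,\mu)+\int\phi\intd\mu$ over invariant probabilities $\mu$. We call $\phi$ \define{hyperbolic} if $\max_\mu\int\phi\intd\mu<\press(\phi)$. This holds exactly when all equilibrium states of $\phi$ have positive entropy. Recall that $\frac1n\sup S_n\phi\to\max_\mu\int\phi\intd\mu$.

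\begin{definition}
A potential $\phi$ has the \define{Bowen property} if there is $V$ such that $|S_n\phi(x)-S_n\phi(y)|\le V$ whenever $n\in\N$ and $x_1^n=y_1^n$. It has the \define{Walters property} if for every $\epsilon>0$ there is $k$ such that $|S_n\phi(x)-S_n\phi(y)|\le\epsilon$ whenever $n\in\N$ and $x_1^{n+k}=y_1^{n+k}$.
\end{definition}

H\"older potentials, and more generally potentials with summable variations, have the Walters property, which implies the Bowen property. The latter gives
\begin{equation}\label{eqn:quasi}
\phi(v)+\phi(w)-2V\le\phi(vw)\le\phi(v)+\phi(w)
\end{equation}
for $vw\in\lang$. In particular, changing the last letter of $w$ changes $\phi(w)$ by a bounded amount. We use these facts without comment. Constants implied by $O(\cdot)$ depend only on $\alpha$, $\beta$ and the potential, and ``$\le O(1)$'' means bounded above.

\subsection{Specification}

A set $\mathcal H\subset\lang$ has \define{specification} if there is $t$ such that any $w^1,\dots,w^n\in\mathcal H$ can be joined into a word $w^1v^1w^2\cdots v^{n-1}w^n\in\lang$ with all $|v^i|\le t$. We need the following special case of a theorem of Climenhaga and Thompson.

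\begin{theorem}[{\cite[Theorem~C and Remark~2.2]{CT}}]\label{thm:CT}
Let $\good,\suff\subset\lang$ be such that every word of $\lang$ is a word of $\good$ followed by a word of $\suff$. Suppose that
\[
\good(M)=\{wu\in\lang: w\in\good,\ u\in\suff,\ |u|\le M\}
\]
has specification for every $M$. If $\phi$ has the Bowen property and $\press(\phi,\suff)<\press(\phi)$, then $\phi$ has a unique equilibrium state.
\end{theorem}

\section{Intermediate beta transformations}\label{sec:graph}

\subsection{Graphical description}

Let $I(w)$ be the interval of points whose itinerary begins with $w$. It is non-empty exactly when $w\in\lang$, and $F^{|w|}$ maps it affinely, with slope $\beta^{|w|}$, onto an interval $D(w)$. We have
\begin{equation}\label{eqn:follow}
D(vw)=F^{|w|}\bigl(D(v)\cap I(w)\bigr)\subset D(w),
\end{equation}
with equality if and only if $I(w)\subset D(v)$. Put $p_j=F^j(0)$ and $q_k=\lim_{x\nearrow1}F^k(x)$. For $w\in\lang$ write $\vtx(w)=[j,k]$, where $j,k\ge0$ are maximal such that $w$ ends with $a_1^j$ and with $b_1^k$.

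\begin{lemma}[cf.\ {\cite[Section~3.2]{CLR}}]\label{lem:graph}
Suppose $\vtx(w)=[j,k]$. Then $D(w)=[p_j,q_k)$, and $wc\in\lang$ if and only if $a_{j+1}\le c\le b_{k+1}$. The first coordinate of $\vtx(wc)$ is $j+1$ if $c=a_{j+1}$ and $0$ otherwise. The second is $k+1$ if $c=b_{k+1}$ and $0$ otherwise.
\end{lemma}
\begin{proof}
Induct on $|w|$. The interval $[p_j,q_k)$ meets $I(c)$ exactly for the stated letters $c$. By \eqref{eqn:follow} the left endpoint of $D(wc)$ is $p_{j+1}$ if $c=a_{j+1}$ and $0$ otherwise. If $wc$ ends with $a_1^{i+1}$ then $i\le j$ and $D(w)\subset D(a_1^i)$. Hence $p_i\le p_j$ and $c=a_{i+1}\le a_{j+1}$, so $c=a_{j+1}$. This determines the first coordinate of $\vtx(wc)$. Right endpoints and second coordinates are handled in the same way.
\end{proof}

Let $\Gamma$ be the graph with vertices $\vtx(w)$ and an edge labeled $c$ from $\vtx(w)$ to $\vtx(wc)$. Its \define{root} is $[0,0]$, and $\lang$ is the set of labels of paths from the root. Write $D(\xi)=D(w)$ when $\xi=\vtx(w)$. A word $u$ labels a path from $\xi$ exactly when $I(u)$ meets $D(\xi)$. If this path ends at $\xi$ we call $u$ a \define{loop} at $\xi$. Summing over the paths of length $n$ from $\xi$, with $\xi'$ denoting the terminal vertex, gives
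\begin{equation}\label{eqn:length}
\sum|D(\xi')|=\beta^n|D(\xi)| .
\end{equation}

The \define{level} of $[j,k]$ is $\max\{j,k\}$. It rises by at most one along each edge. Since $a_1\ne b_1$, there are exactly two vertices of each level $n\ge1$, namely $\vtx(a_1^n)$ and $\vtx(b_1^n)$. A vertex is \define{branching} if at least two edges leave it. By Lemma~\ref{lem:graph}, an edge leaves a branching vertex if and only if its target has a zero coordinate. By \eqref{eqn:length} every infinite path meets branching vertices infinitely often, so $a$ and $b$ have infinitely many cutting times.

\subsection{Cutting times}

Let $\A$ and $\B$ be the sets of cutting times of $a$ and $b$. Both contain $1$. We regard them as disjoint, so that each cutting time has a \define{type}. For $X\in\A$ put $w_X=a_1^X$ and $\cut X=\vtx(w_X)=[X,0]$. For $X\in\B$ put $w_X=b_1^X$ and $\cut X=\vtx(w_X)=[0,X]$. These vertices and the root are the only ones with a zero coordinate. Let $X^+$ and $X^-$ be the next and previous cutting times of the type of $X$, and put
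\[
X^*=X^+-X .
\]

\begin{lemma}\label{lem:cut}
Let $X$ be a cutting time. Then $X^*$ is a cutting time of the opposite type, and will always be regarded as such. Let $Y$ be any cutting time of that type.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is only one path of length $X^*-1$ from $\cut X$, and its label is a prefix of $w_{X^*}$. From its end one edge leads to $\cut{X^+}$ and one to $\cut{X^*}$. Any other edge leads to the root, and there is such an edge exactly when $X^+$ is multiple.
\item If $Y\ge X^*$ then $w_Y$ labels a path from $\cut X$ to $\cut Y$, and $I(w_Y)\subset D(w_X)$.
\item If $Y<X^*$ then $Y^*\le X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say $X\in\A$. The path of $a$ runs through $[X+i,i]$ for $0\le i<X^*$, and only the last of these vertices is branching. So $b_1^{X^*-1}$ is a suffix of $a_1^{X^+-1}$ and can be followed by two letters, whence $X^*\in\B$. Now (1) and (2) follow from Lemma~\ref{lem:graph} and \eqref{eqn:follow}. For (3) note that $Y^*<Y^+\le X^*<X^+$.
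\end{proof}

We write $X\to Y$ if $X$ and $Y$ have opposite types and $Y\ge X^*$. The word $w_Xw_{X^*}$ differs from $w_{X^+}$ in the last letter only. In particular the words $w_Xw_{X^*}$ form a prefix-free set.

Call $X$ \define{rotational} if $X^{**}>X$ and $X^+$ is not multiple. These are the steps seen in the coding of a circle rotation. They need special care because neither $w_Xw_{X^*}$ nor any other one-letter change at the end of $w_{X^+}$ is available as a loop.

Suppose that $(\alpha,\beta)$ is lacunary, so that $X^*\ge\delta X$ for some $\delta\in(0,1)$ and all $X$. For large $X$ put
\[
\tau X=(X^*)^- .
\]
Lemma~\ref{lem:cut}(3) gives $(\tau X)^*\le X$, so $X^*=\tau X+(\tau X)^*\le(1+\delta^{-1})X$. Writing $\asymp$ for equality up to bounded factors, we obtain
\begin{equation}\label{eqn:comparable}
X\asymp X^*\asymp X^+\asymp\tau X .
\end{equation}
Moreover, for large $X$,
\begin{equation}\label{eqn:three}
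w_{X^+}=w_X\,w_{\tau X}\,w_{(\tau X)^*} .
\end{equation}
Indeed, both $w_{\tau X}w_{(\tau X)^*}$ and the last $X^*$ letters of $w_{X^+}$ arise from $w_{X^*}$ by changing its last letter, and there is only one way to do that when $X^*$ is not multiple.

\subsection{Recurrence and uniqueness}

We return to arbitrary parameters.

\begin{lemma}\label{lem:high}
For $N\ge1$, at most $2(N+1)^{n/N+1}$ paths of length $n$ from a given vertex have all their subsequent vertices of level greater than $N$.
\end{lemma}
\begin{proof}
Two edges from the root raise the level. From any other vertex exactly one edge does, and at most one further edge avoids the root. By Lemma~\ref{lem:cut}(1), two edges of such a path that do not raise the level are more than $N$ steps apart. Counting the possible positions of these edges gives the bound.
\end{proof}

\begin{lemma}\label{lem:base}
There is a vertex $o$, of the form $\cut X$, that can be reached from every vertex $\xi$. The number of steps needed is bounded in terms of a lower bound for $|D(\xi)|$.
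\end{lemma}
\begin{proof}
Fix $N$ with $(N+1)^{1/N}<\beta$. By \eqref{eqn:length} there are at least $\beta^n|D(\xi)|$ paths of length $n$ from $\xi$. Once this exceeds the bound in Lemma~\ref{lem:high}, one of them meets a vertex of level at most $N$. From any vertex, repeatedly taking the edge with the smallest label leads through $\cut X$ for all large $X\in\A$. So a single $X$ serves for the finitely many vertices of level at most $N$.
\end{proof}

\begin{lemma}\label{lem:descent}
Suppose that $X^*\to\infty$ as $X\to\infty$ in both types, and that only finitely many cutting times are multiple. For every large cutting time $Y$ there are $W\ge Y$ of the same type and $Z$ of the opposite type with $W\to Z\to Y^-$.
\end{lemma}
\begin{proof}
Choose $W\ge Y$ with $W^*$ minimal. Suppose that every $Z\ge W^*$ of the opposite type has $Z^*\ge Y$. These $Z$, together with the cutting times $W'\ge Y$ of the type of $Y$, then form a set of large cutting times closed under $X\mapsto X^+$ and $X\mapsto X^*$. By Lemma~\ref{lem:cut}(1) no path from $\cut Y$ reaches $o$, a contradiction.
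\end{proof}

If $F$ is transitive then finitely many images of $D(o)$ cover $[0,1)$. So there are vertices $\xi_1,\dots,\xi_r$, all reachable from $o$, with
\begin{equation}\label{eqn:cover}
D(\xi_1)\cup\dots\cup D(\xi_r)=[0,1).
\end{equation}

\begin{proposition}[cf.\ \cite{DKU}]\label{prop:unique}
If $F$ is transitive then every hyperbolic potential with the Bowen property has a unique equilibrium state.
\end{proposition}
\begin{proof}
Let $\good$ consist of the words $w$ with $\vtx(w)$ of level at most $N$. Let $\suff$ consist of the labels of paths, possibly empty, that start at level at most $N$ and afterwards stay above level $N$. Every word decomposes as in Theorem~\ref{thm:CT}. By Lemma~\ref{lem:high},
\[
\press(\phi,\suff)\le\frac{\log(N+1)}N+\max_\mu\int\phi\intd\mu<\press(\phi)
\]
if $N$ is large.

For $w\in\good(M)$ the level of $\vtx(w)$ is at most $N+M$, so $|D(w)|$ is bounded below. By \eqref{eqn:cover} some $D(\xi_i)$ contains a proportion at least $1/r$ of $I(w)$. Thus $w$ labels a path from $\xi_i$ to a vertex $\xi$ with $|D(\xi)|\ge|D(w)|/r$. By Lemma~\ref{lem:base} there are words $u,u'$, of length bounded independently of $w$, such that $uwu'$ is a loop at $o$. Hence $\good(M)$ has specification, and Theorem~\ref{thm:CT} applies.
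\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Proposition~\ref{prop:unique} shows that (ii) implies (i). The next two propositions show that (iii) implies (ii) and that (i) implies (iii).

\begin{proposition}\label{prop:gap}
Suppose that $F$ is transitive and that $\phi$ has the Bowen property and is not hyperbolic. Then $(\alpha,\beta)$ is lacunary, and $\phi(w_X)-X\press(\phi)$ is bounded as $X$ ranges over all cutting times.
\end{proposition}

\begin{proposition}\label{prop:two}
If $(\alpha,\beta)$ is lacunary then some potential with the Bowen property has at least two equilibrium states.
\end{proposition}

Until Section~\ref{subsec:two} we work under the hypotheses of Proposition~\ref{prop:gap}. Subtracting a constant, we may assume that $\press(\phi)=0$. Then $\int\phi\intd\mu\le0$ for every invariant $\mu$, and we fix an ergodic $\mu$ with $\int\phi\intd\mu=0$. Put
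\[
g(X)=\phi(w_X).
\]
We will bound $g$ first above and then below. After that, a failure of lacunarity will produce more loops than zero pressure allows. All arguments are symmetric in the two types.

\subsection{Masses of words}\label{subsec:mass}

If $u$ is a loop, or if $I(u)\subset D(u)$, then all powers of $u$ lie in $\lang$. Integrating $\phi$ over the resulting periodic orbit shows that in either case
\begin{equation}\label{eqn:closing}
\phi(u)\le V .
\end{equation}

\begin{lemma}\label{lem:mass}
There are functions $\nu$ on $\lang$ and $H$ on the vertices of $\Gamma$, with values in $(0,1]$, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\nu(w)\ge\sum_c\nu(wc)$, the sum being over letters $c$ with $wc\in\lang$;
\item $\log\nu(w)=\phi(w)+\log H(\vtx(w))+O(1)$;
\item if $I(w)\subset D(v)$ then $\inf_{[v]}S_{|v|}\phi\le\log\nu(vw)-\log\nu(w)\le\phi(v)$.
\end{enumerate}
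Consequently $\sum_{u\in\mathcal U}e^{\phi(u)}\le O(1)$ for every prefix-free set $\mathcal U$ of loops at a common vertex, uniformly in the vertex.
\end{lemma}
\begin{proof}
For $s>0$ the sum $\Pi_s=\sum_{u\in\lang}e^{\phi(u)-s|u|}$ is finite. Let $\nu(w)$ and $H(\xi)$ be the limits of
\[
\frac1{\Pi_s}\sum_{u\,:\,wu\in\lang}e^{\phi(wu)-s|wu|}
\qquad\text{and}\qquad
\frac1{\Pi_s}\sum_{u\text{ labels a path from }\xi}e^{\phi(u)-s|u|}
\]
along a sequence $s\searrow0$ for which all these limits exist. If $u$ labels a path from $\xi$ to $\xi'$ then $H(\xi)\ge e^{\phi(u)-2V}H(\xi')$. By \eqref{eqn:cover} we have $\sum_iH(\xi_i)\ge1$, and each $\xi_i$ is reachable from every vertex. So $H$ is positive. Property (1) is clear, and (2) follows from \eqref{eqn:quasi}. In (3) the map $\sigma^{|v|}$ sends $[vwu]$ onto $[wu]$ for every $u$, so the two sums can be compared term by term.

Finally, if $\mathcal U$ is a prefix-free set of loops at $\vtx(w)$ then $\sum_{u\in\mathcal U}\nu(wu)\le\nu(w)$ by (1), while $\nu(wu)=e^{\phi(u)+O(1)}\nu(w)$ by (2).
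\end{proof}

\subsection{An upper bound at cutting times}

\begin{lemma}\label{lem:rules}
The following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $g(X^+)=g(X)+g(X^*)+O(1)$.
\item If $X$ is not rotational then $g(X^+)\le O(1)$.
\item If $X<Z$ have the same type and $Z^*<X^*$ then $g(Z)\le g(X)+O(1)$.
\item Infinitely many members of $\A$ are not rotational.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $w_{X^+}$ and $w_Xw_{X^*}$ differ only in the last letter.

For (2), if $X^{**}\le X$ then $X\to X^*\to X$, so $w_{X^*}w_X$ is a loop. If $X^+$ is multiple then changing the last letter of $w_{X^+}$ gives a loop at the root. In both cases apply \eqref{eqn:closing}.

For (3) write $w_Z=w_Xu$. By Lemma~\ref{lem:cut}(1) the word $u$ begins with $w_{Z^*}$. Therefore $I(u)\subset I(w_{Z^*})\subset D(w_Z)\subset D(u)$, and \eqref{eqn:closing} applies.

For (4) put $d(X)=|D(w_X)|$. If $X$ is rotational then $\beta^{X^*}d(X)=d(X^+)+d(X^*)$ by \eqref{eqn:length}. Also $D(w_{X^*})\subset I(w_X)$ by Lemma~\ref{lem:cut}(1), so $d(X^*)\le\beta^{-X}d(X)$. Thus $d(X^+)\ge(\beta-\beta^{-X})d(X)$. As $d\le1$, this cannot hold for all large $X\in\A$.
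\end{proof}

\begin{lemma}\label{lem:upper}
The function $g$ is bounded above.
\end{lemma}
\begin{proof}
Let $C\ge0$ bound $g$ at the first cutting time of each type and at $X^+$ for all non-rotational $X$. Fix a non-rotational $R\in\A$, and let $\mathcal D$ be the set of cutting times of either type that are less than $R^+$. Put $M=\max\{C,\max_{\mathcal D}g\}$. By Lemma~\ref{lem:rules}(4) it suffices to prove $M\le\frac23M+O(1)$, with a constant independent of $R$.

If $X,X^*\in\mathcal D$ and $X$ is rotational then $X^+\in\mathcal D$. For $X\in\A$ this is because $X<R$, and for $X\in\B$ it is because $X^+\le X^{**}<(X^*)^+\le R^+$. Hence
\begin{equation}\label{eqn:closed}
g(X^+)\le M\quad\text{whenever }X,X^*\in\mathcal D .
\end{equation}

\emph{Claim. Let $X\in\mathcal D$ with $X^-$ rotational, and put $Y=(X^-)^*$. Suppose that $X^*>Y$, or that $X^*=Y$ and $X$ is not rotational. Then $g(X)\le\frac23M+O(1)$.}

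By Lemma~\ref{lem:rules}(1) we have $g(Y)\ge g(X)-M-O(1)$. It is therefore enough to prove one of
\[
g(X)+g(Y)\le O(1),\qquad g(X)\le O(1),\qquad 2g(X)+g(Y)\le M+O(1).
\]
If $X^*=Y$ the first holds by Lemma~\ref{lem:rules}(2). If $X^*>Y$ then $X^-<Y^*\le X$ by Lemma~\ref{lem:cut}(3), so $Y^*=X$. The first inequality again holds unless $Y$ is rotational. In that case $Y^+\in\mathcal D$, and we compare $(Y^+)^*$ with $X$.
\begin{itemize}
\item If $(Y^+)^*<X$ then $g(Y^+)\le g(Y)+O(1)$ by Lemma~\ref{lem:rules}(3), which gives the second inequality.
\item If $(Y^+)^*=X$ then \eqref{eqn:closed} applied to $Y^+$ gives the third.
\item If $(Y^+)^*>X$ then $X^*=Y^+$ by Lemma~\ref{lem:cut}(3), and \eqref{eqn:closed} applied to $X$ gives the third.
\end{itemize}
This proves the claim.

Suppose now that $M=g(Z)>C$ with $Z\in\mathcal D$. Then $Z^-$ exists and is rotational. Put $Y=(Z^-)^*$. Let $X_0<\dots<X_m$ be the longest string of consecutive cutting times of one type that contains $Z^-$ and $Z$ and in which $X_i$ is rotational with $X_i^*=Y$ for all $i<m$. The string lies in $\mathcal D$.

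We bound $g$ at its ends. Either $g(X_0)\le C$ or $X_0^-$ is rotational. In the latter case $(X_0^-)^*\ne Y$ by maximality, and $(X_0^-)^*>Y$ would give $Y^*\le X_0^-$, whereas $Y^*>X_0$. So the claim applies to $X_0$. If $X_m^*<Y$ then $g(X_m)\le g(X_0)+O(1)$ by Lemma~\ref{lem:rules}(3), and otherwise the claim applies to $X_m$. Thus $g(X_0)$ and $g(X_m)$ are at most $\frac23M+O(1)$.

Finally, $w_{X_i}=w_{X_0}u^i$ for a single word $u$, because none of $X_1,\dots,X_m$ is multiple. With $Z=X_i$ and $j=\min\{i,m-i\}$ it follows that
\[
2M=2g(X_i)=g(X_{i-j})+g(X_{i+j})+O(1)\le M+\tfrac23M+O(1).\qedhere
\]
\end{proof}

\subsection{A lower bound at cutting times}

Lemma~\ref{lem:upper} allows us to shorten words at bounded cost. If $\vtx(u)=[0,k]$ then $u=u'b_1^k$, where $\vtx(u')$ has second coordinate zero and $\phi(u')\ge\phi(u)-O(1)$. Similarly, if $\vtx(u)=[j,0]$ then $u=u'a_1^j$, where $\vtx(u')$ has first coordinate zero and $\phi(u')\ge\phi(u)-O(1)$. We call the passage from $u$ to $u'$ \define{trimming}.

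\begin{lemma}\label{lem:recover}
There is a constant $C$ with the following property. Let $X\in\A$ satisfy $\mu[w_X]>0$ and $g(X)\le-C$. Then $X^*<W^*$ for some $W\in\A$ with $W<X$. Moreover there is a loop $\gamma$ at $\cut X$ with $\phi(\gamma)\ge-O(1)$ that visits $\cut{X^*}$ and does not visit $\cut{Z}$ for any $Z\in\A$ with $Z>X$.
\end{lemma}
\begin{proof}
Put $w=w_X$ and $r=X^*$. Write a $\mu$-typical sequence as $y_0wy_1wy_2w\cdots$, where $w$ occurs in $y_iw$ only as a suffix. The blocks $y_iw$ have bounded average length, and the Birkhoff averages of $\phi$ tend to zero. So $\phi(y_iw)\ge-1$ for some $i\ge1$. For $y=y_i$ we get
\begin{equation}\label{eqn:heavy}
\phi(y)\ge-g(X)-O(1).
\end{equation}
The first coordinate of $\vtx(yw)$ is exactly $X$, so that of $\vtx(y)$ is zero. Since $wy\in\lang$, the word $y$ agrees with $b$ in its first $\min\{|y|,r-1\}$ letters.

Let $u$ be a prefix of $y$ that does not contain $b_1^r$ and whose vertex has a zero coordinate. We claim that $\phi(u)\le O(1)$. After trimming at most once, $\vtx(u)=[0,k]$ with $k<r$. Then $u$ is $b_1^k$ followed by a loop at $[0,k]$, and the claim follows from Lemma~\ref{lem:upper} and \eqref{eqn:closing}.

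If $C$ is large, it follows from \eqref{eqn:heavy} that $y$ contains $b_1^r$. Write $y=uy'$, where $y'$ starts at the first occurrence. The second coordinate of $\vtx(ub_1^r)$ is exactly $r$, so that of $\vtx(u)$ is zero. By the claim, $y'$ also satisfies \eqref{eqn:heavy}. Since $y'$ is a suffix of $y$, the first coordinate of $\vtx(y')$ is zero. Trimming twice, we write
\[
y'=z\,a_1^j\,b_1^k,
\]
where $\vtx(za_1^j)=[j,0]$, the first coordinate of $\vtx(z)$ is zero, and both $z$ and $za_1^j$ satisfy \eqref{eqn:heavy}.

For large $C$ we can now exclude three possibilities, each of which would bound $\phi(z)$ or $\phi(za_1^j)$ above. First, $z$ begins with $b_1^r$, for otherwise $z$ is empty or equal to $w_Y$ for some $Y\in\B$. Second, $j\ne0$, for otherwise $z$ is a loop at the root. So $W=j$ belongs to $\A$, and $W<X$ because $w$ does not occur in $y$. Third, $W^*>r$, for otherwise $I(za_1^j)\subset I(w_{W^*})\subset D(w_W)=D(za_1^j)$.

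Read $\gamma=zw$ from $\cut X$. After $r$ letters the path is at $\cut{X^*}=\vtx(b_1^r)$, and from then on it agrees with the path of $\gamma$ from the root. It reaches $\cut W$ after $za_1^j$, a word not containing $w$, and then follows the path of $a$ to $\cut X$. So $\gamma$ is a loop that visits the vertices described, and $\phi(\gamma)\ge\phi(z)+g(X)-O(1)\ge-O(1)$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $a$ lies in the support of $\mu$ then $g$ is bounded on $\A$.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas~\ref{lem:rules}(1) and \ref{lem:upper} we have $g(X^+)\le g(X)+O(1)$. So for every $N$ there are consecutive $X_1<\dots<X_N$ in $\A$ with all $g(X_i)\le-C$. Lemma~\ref{lem:recover} and induction on $i$ give
\[
X_i^*<\max\{W^*:W\in\A,\ W<X_1\}<X_1 .
\]
Hence the loop $\gamma_i$ attached to $X_i$ by that lemma visits one of the two vertices of level $X_1$, and at least $N/2$ of these loops visit the same one, say $\xi$. Permute each such loop cyclically to start at $\xi$, and keep only a first-return loop at $\xi$ that visits $\cut{X_i}$. By \eqref{eqn:closing} this lowers $\phi$ by at most $O(1)$. The resulting loops are distinct, because $X_i$ is the largest member of $\A$ whose vertex is visited. Distinct first-return loops form a prefix-free set, so for large $N$ this contradicts Lemma~\ref{lem:mass}.
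\end{proof}

\subsection{Proof of Proposition~\ref{prop:gap}}

Suppose first that neither $a$ nor $b$ lies in the support of $\mu$. The path of a $\mu$-typical $x$ then stays in a finite set of vertices, and so it meets branching vertices with bounded gaps. By Lemma~\ref{lem:mass}(2), whenever $\vtx(x_1^n)$ is branching, a letter $c\ne x_{n+1}$ has $\nu(x_1^nc)$ at least a fixed proportion of $\nu(x_1^n)$. So $\nu(x_1^n)$ decays exponentially by Lemma~\ref{lem:mass}(1). By Lemma~\ref{lem:mass}(2) again, $\int\phi\intd\mu<0$, a contradiction.

We may therefore assume that $a$ lies in the support, so that $g$ is bounded on $\A$. The words $u\in\lang$ obtained by changing the last letter of $w_{X^+}$, for $X\in\A$, form a prefix-free set on which $\phi$ is bounded. By Lemma~\ref{lem:mass} the sum of $H(\vtx(u))$ over these words is finite, so each vertex arises only finitely often. By Lemma~\ref{lem:cut}(1) this says that $X^*\to\infty$ along $\A$ and that only finitely many members of $\A$ are multiple. In particular $b$ lies in the orbit closure of $a$, hence in the support of $\mu$, and the same conclusions hold for $\B$. Thus $g$ is bounded and Lemma~\ref{lem:descent} applies.

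It remains to show that $X=O(X^*)$. For this we count the cutting times in $[X^*,X]$ when $X$ is large.

If $Y$ has the type of $X^*$ and $X^*\le Y<Y^+\le X$, then $X\to Y\to X$. The words $w_Yw_X$ begin with $w_Yw_{Y^*}$, so they form a prefix-free set of loops at $\cut X$, and $\phi$ is bounded on them. By Lemma~\ref{lem:mass} there are $O(1)$ such $Y$.

Next fix a large $Y$, and take $W\ge Y$ and $Z'$ with $W\to Z'\to Y^-$ from Lemma~\ref{lem:descent}. If $Z$ has the type opposite to $Y$ and $Y<Z<Z^+\le Y^+$, then $(Y^-)^*<Z$ and $Z^*\le Y$. Therefore
\[
Y^-\to Z\to W\to Z'\to Y^- .
\]
The loops $w_Zw_Ww_{Z'}w_{Y^-}$ show in the same way that there are $O(1)$ such $Z$.

Altogether $[X^*,X]$ contains $O(1)$ cutting times. Every cutting time greater than $1$ is a sum of two smaller ones, so it is at most twice the largest smaller cutting time of either type. Hence $X=O(X^*)$, and $(\alpha,\beta)$ is lacunary.\qed

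\subsection{Proof of Proposition~\ref{prop:two}}\label{subsec:two}

Assume now that $(\alpha,\beta)$ is lacunary. Let $\crit$ be the set of words that occur in $a$ or in $b$. For $x\in\Sigma$ define
\[
\rho(x)=\inf\{n:x_1^n\notin\crit\},\qquad \psi(x)=-\frac1{\rho(x)} ,
\]
with $\psi(x)=0$ if $\rho(x)=\infty$. Then $\psi$ is continuous and vanishes on the orbit closure of $a$. Let $\lambda(w)$ be one plus the level of $\vtx(w)$, and note that $\lambda(vw)\ge\lambda(w)$.

\begin{lemma}\label{lem:scale}
There is $\eta\in(0,1)$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\lambda(w)\ge\eta|w|$ for all $w\in\crit$;
\item if $x\in\Sigma$ and $\lambda=\lambda(x_1^n)$, then $x_{i+1}^j\in\crit$ whenever $n-\eta\lambda\le i<j\le n+\eta\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m$ be large, and take $X\in\A$ with $X\le m<X^+$. Then $a_1^m=w_Xb_1^i$ with $i=m-X$. By \eqref{eqn:three} and \eqref{eqn:comparable} the word $w_X$ ends with $w_W$ for some $W\in\A$ with $W<X$ and $W\asymp m$. If $i<W^*$ then $w_Wb_1^i$ is a prefix of $a$. Otherwise $i\asymp m$. Together with the symmetric statement, this shows that every prefix of $a$ or $b$ of large length $m$ has a proper suffix, of length at least $\eta m$, that is again a prefix of $a$ or $b$. A word $w\in\crit$ is a suffix of such a prefix. If $w$ is long, iterating until the length first drops to at most $|w|$ proves (1). Short words are handled by decreasing $\eta$.

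In (2) we may assume that $m=\lambda-1$ is large, since the statement is vacuous when $\eta\lambda<1$. Say $y=\sigma^{n-m}x$ begins with $a_1^m$, and take $X$ as above. As $X^+$ is not multiple, $y$ begins with $w_{X^+}$ or with $w_Xw_{X^*}$. We apply Lemma~\ref{lem:cut}(1). In the first case the letters of $y$ in positions $[1,X^++(X^+)^*)$ form a prefix of $a$. In the second case those in positions $[1,X^+)$ form a prefix of $a$, and those in positions $(X,X^++X^{**})$ form a prefix of $b$. All of $X^*$, $X^{**}$ and $(X^+)^*$ are comparable to $m$. So for small $\eta$ the positions within $\eta\lambda$ of $m$ lie in one of these ranges.
\end{proof}

\begin{lemma}
The potential $\psi$ has the Bowen property.
\end{lemma}
\begin{proof}
Let $|w|=n$, let $\lambda=\lambda(w)$, and let $m$ be the length of the longest suffix of $w$ in $\crit$. Then $\lambda\ge\eta m$. Let $x\in[w]$. For $i<n-m$ the value $\psi(\sigma^ix)$ depends only on $w$. For $n-m\le i<n$ we have $\rho(\sigma^ix)\ge\eta\lambda$: if $i\le n-\eta\lambda$ this is because $x_{i+1}^n\in\crit$, and otherwise it follows from Lemma~\ref{lem:scale}(2). So the last $m$ terms of $S_n\psi(x)$ have total size at most $\eta^{-2}$.
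\end{proof}

For a path in $\Gamma$, let $\kappa$ be the number of its edges that leave branching vertices. Comparing with the random walk that picks outgoing edges uniformly shows that
\begin{equation}\label{eqn:kraft}
\sum(\ell+1)^{-\kappa}\le1
\end{equation}
when the sum is over a prefix-free set of paths from one vertex. Write $\kappa(w)$ for the value on the path of $w$ from the root.

\begin{lemma}\label{lem:cost}
There is $c>0$ with $\psi(w)\le-c\kappa(w)+O(\log(|w|+2))$ for all $w\in\lang$.
\end{lemma}
\begin{proof}
Let $x\in[w]$. Consider the $\kappa(w)$ times $1\le m\le|w|$ at which $\vtx(x_1^m)$ has a zero coordinate, and put $\lambda_m=\lambda(x_1^m)$. By Lemma~\ref{lem:cut}(1) the next such time after $m$ is at least $m+\delta\lambda_m/2$. So the times with $m<4\lambda_m/\eta$ grow geometrically, and there are $O(\log(|w|+2))$ of them. Discard these.

For each remaining $m$ let $E_m$ be the set of integers in $(\lambda_m/\eta,4\lambda_m/\eta]$, so that $\sum_{d\in E_m}1/d\ge\frac12$. For $d\in E_m$ Lemma~\ref{lem:scale}(1) gives $x_{m-d+1}^m\notin\crit$, that is, $\rho(\sigma^{m-d}x)\le d$. For fixed $i$, successive numbers $d=m-i$ with $d\in E_m$ have ratio at least $1+\delta\eta/8$. Their reciprocals therefore have sum $O(1/\rho(\sigma^ix))$. Summing over $0\le i<|w|$ shows that the number of remaining times is $O(|S_{|w|}\psi(x)|)$.
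\end{proof}

Let $z$ be a long loop at $o$. Then $\lambda(z)$ is at most one plus the level of $o$, so $z\notin\crit$ by Lemma~\ref{lem:scale}(1). Hence all words of $\lang$ that end with $z$ have the same vertex, which must be $o$. Let $\mathcal R$ be the set of words $y$ such that $zy\in\lang$ contains $z$ exactly twice, once as a prefix and once as a suffix. This is a non-empty prefix-free set of loops at $o$.

Write $\kappa_o(y)$ for the value of $\kappa$ on the loop $y$. Applying Lemma~\ref{lem:cost} to $zy^j$ and letting $j\to\infty$ gives $\psi(y)\le-c\kappa_o(y)+O(1)$. By \eqref{eqn:comparable} the level grows by a bounded factor from one branching vertex to the next, in a number of steps comparable to the level. So $|y|=O(\Lambda^{\kappa_o(y)})$ for some $\Lambda>1$. Fix $t$ with $e^{ct}\ge(\ell+1)\Lambda$. Then \eqref{eqn:kraft} gives
\begin{equation}\label{eqn:sums}
\sum_{y\in\mathcal R}|y|e^{t\psi(y)}<\infty,\qquad
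\sum_{w\in\lang,\ |w|\le N}e^{t\psi(w)}\le (N+2)^{O(1)} .
\end{equation}
Put $Z_n=\sum e^{t\psi(y_1\cdots y_n)}$, the sum being over $y_1,\dots,y_n\in\mathcal R$. By \eqref{eqn:quasi} we have $Z_{m+n}\asymp Z_mZ_n$, so there is $s\in\R$ with $Z_n\asymp e^{-sn}$. We show that
\[
\phi=t\psi+s\mathbf 1_{[z]},
\]
which has the Bowen property, has two equilibrium states.

A word containing $z$ exactly $n+1$ times has the form $uy_1\cdots y_nu'$, where $u$ ends with the first occurrence of $z$ and all $y_i\in\mathcal R$. The value of $\phi$ on it is at most
\[
t\psi(u)+t\psi(y_1\cdots y_n)+sn+t\psi(u')+O(1).
\]
By \eqref{eqn:sums} and the choice of $s$, the sum of $e^{\phi(w)}$ over words of length $N$ grows at most polynomially. So $\press(\phi)\le0$. Since $\phi$ vanishes on the orbit closure of $a$, we have $\press(\phi)=0$, and any invariant measure on that orbit closure is an equilibrium state giving $[z]$ measure zero.

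For the second equilibrium state, concatenate independent blocks $y=y_1\cdots y_n$, each chosen with probability $\pi_n(y)=e^{t\psi(y)}/Z_n$. By \eqref{eqn:quasi} the probability that $y_i$ equals a given $y'\in\mathcal R$ is $O(e^{t\psi(y')})$. So by \eqref{eqn:sums} the mean length $L_n$ of a block satisfies $L_n\asymp n$. Let $\mu_n$ be the invariant measure on $\Sigma$ given by the stationary version of this process. Then $\mu_n[z]=n/L_n$ is bounded below. The occurrences of $z$ determine the division into blocks up to $n$ choices, so by Abramov's formula $\entropy(\sigma,\mu_n)$ is the entropy of $\pi_n$ divided by $L_n$. Therefore
\[
\entropy(\sigma,\mu_n)+\int\phi\intd\mu_n\ge\frac{\log Z_n+sn-O(1)}{L_n}\ge-O(1/n).
\]
Entropy is upper semicontinuous on a subshift, so any weak star limit point of the $\mu_n$ is an equilibrium state. It gives $[z]$ positive measure. This proves Proposition~\ref{prop:two}, and with it Theorem~\ref{thm:main}.\qed

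\section{Proof of Theorem~\ref{thm:walters}}\label{sec:walters}

By Proposition~\ref{prop:unique} it suffices to show that a potential $\phi$ with the Walters property is hyperbolic. Suppose it is not, normalize $\press(\phi)=0$, and let $g$ and $\nu$ be as in Section~\ref{sec:main}. By Proposition~\ref{prop:gap} the pair $(\alpha,\beta)$ is lacunary and $g$ is bounded. In this section all cutting times are large, so $X$ is rotational exactly when $X^{**}>X$. The notation $o(1)$ refers to $X\to\infty$.

Sequences in $[w_X]$ share their first $X+X^*-1$ letters. The Walters property therefore gives $S_X\phi=g(X)+o(1)$ on $[w_X]$. Put
\[
U(X)=\log\nu(w_X),\qquad f(X^+)=g(X)+g(X^*).
\]
Lemma~\ref{lem:mass}(3) and \eqref{eqn:three} give
\begin{align}
\log\nu(w_Xw_Y)&=g(X)+U(Y)+o(1)\qquad\text{if }X\to Y,\label{eqn:exactmass}\\
g(X^+)&=g(X)+g(\tau X)+g((\tau^2X)^+)+o(1)=g(X)+f(X^*)+o(1),\label{eqn:exact}
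\end{align}
where we used $(\tau X)^*=(\tau^2X)^+$.

\subsection{An additive recursion}

Our first goal is to show that $f$ obeys the same recursion as the cutting times themselves, up to an error that tends to zero.

\begin{lemma}\label{lem:geometry}
There is $c>0$ such that
\[
c\le U(X)-U(X^+)\le O(1),\qquad U(X^*)=U(X)+O(1),\qquad g(X)\le U(X)-U(X^*)-c .
\]
\end{lemma}
\begin{proof}
The function $U$ is non-increasing on each type, and by \eqref{eqn:exactmass} the relation $X\to Y$ implies $U(X)\ge U(Y)-O(1)$. Lemma~\ref{lem:descent} applied to $X^+$ therefore gives $U(X^+)\ge U(X)-O(1)$. As $(X^*)^-\to X\to X^*$, we also get $U(X^*)=U(X)+O(1)$. It follows that both $\nu(w_{X^+})$ and $\nu(w_Xw_{X^*})$ are at least a fixed proportion of $\nu(w_X)$. Their sum is at most $\nu(w_X)$, so each is at most $e^{-2c}\nu(w_X)$ for some $c>0$. Now apply \eqref{eqn:exactmass} once more.
\end{proof}

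\begin{lemma}\label{lem:merge}
There is $J$ such that for every large $X$ we have $\tau^iX=\tau^j(X^-)$ for some $1\le i,j\le J$.
\end{lemma}
\begin{proof}
Fix a large number $T$, and let $X$ be large in terms of $T$. The implied constants below do not depend on $T$. We have $(\tau^2Y)^+=(\tau Y)^*\le Y$. So Lemma~\ref{lem:geometry} gives $U(\tau^2Y)\ge U(Y)+c$ and $U(\tau Y)=U(Y)+O(1)$. For $Y\in\{X,X^-\}$ let $k=k(Y)$ be least with $U(\tau^{2k}Y)\ge U(X)+T$. Then $k\asymp T$.

By \eqref{eqn:exact} the sum $\sum_{i=0}^{2k-1}g(\tau^iY)$ telescopes to $g(Y^+)-g((\tau^{2k}Y)^+)+o(1)$, which is $O(1)$. Bounding each term by the last inequality of Lemma~\ref{lem:geometry}, and using $(\tau^iY)^*=(\tau^{i+1}Y)^+$, we get
\[
T+2kc-O(1)\le\sum_{i=1}^{2k}\Bigl(U(\tau^iY)-U\bigl((\tau^iY)^+\bigr)\Bigr).
\]
Add these inequalities for $Y=X$ and $Y=X^-$, and suppose that the cutting times $Z=\tau^iY$ appearing on the right are all distinct. For each of the two types, the intervals $(U(Z^+),U(Z))$ are then disjoint and lie in an interval of length $T+O(1)$. So the right-hand sides total at most $2T+O(1)$, whence $k=O(1)$. This is false if $T$ is large. Neither orbit repeats a term, since $\tau^2Y<Y$, so the two orbits must meet.
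\end{proof}

Put $\Delta=g-f$. By \eqref{eqn:exact} and the definition of $f$,
\[
\Delta(X^+)=-\Delta(X^*)+o(1)=-\Delta\bigl((\tau X)^+\bigr)+o(1).
\]
The exponents in Lemma~\ref{lem:merge} have the same parity, because $\tau$ changes type. Iterating the last display from $X$ and from $X^-$ thus gives $\Delta(X^+)=\Delta(X)+o(1)$. Combining this with \eqref{eqn:exact} we obtain
\begin{equation}\label{eqn:additive}
f(X^+)=f(X)+f(X^*)+o(1).
\end{equation}

\subsection{A maximum principle}

\begin{lemma}\label{lem:nonrot}
The following hold for large cutting times.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $X$ is not rotational then $f(X^+)\le-2c$.
\item If $(X^+)^*<X^*$ then $\tau X$ is not rotational.
\item The number of consecutive rotational cutting times of one type is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X^{**}\le X$ then Lemma~\ref{lem:geometry} gives $g(X)+g(X^*)\le U(X)-U(X^{**})-2c\le-2c$. This proves (1).

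For (2) put $W=(\tau X)^*$. By \eqref{eqn:three} every word that can follow $w_{X^+}$ can follow $w_W$. Lemma~\ref{lem:cut}(1) then gives $W^*\le(X^+)^*\le\tau X$, as required.

For (3) let $Y$ be any large cutting time. By lacunarity and \eqref{eqn:comparable} it suffices to find a non-rotational cutting time of the opposite type that is comparable to $Y$. Take $W$ and $Z$ from Lemma~\ref{lem:descent}, so that $W^*\le Z$ and $Z^*<Y\le W$. By \eqref{eqn:comparable} all these numbers are comparable to $Y$. If $Z$ is not rotational we are done. Otherwise $(Z^*)^*>Z\ge W^*$. Then some $X$ of the type of $Y$ with $Z^*\le X<W$ has $(X^+)^*<X^*$, and by (2) we may take $\tau X$.
\end{proof}

Let $M$ be the limit superior of $f$ over cutting times of both types. Since $g$ is bounded, $M$ is finite, and \eqref{eqn:exact} shows that $M\ge0$. We claim that if $f(Z)\to M$ along a sequence $Z\to\infty$, then $Z^-$ is eventually rotational and $f(Z^-)\to M$.

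The first assertion follows from Lemma~\ref{lem:nonrot}(1). Put $Y=(Z^-)^*$. By \eqref{eqn:additive} we have $f(Y)\ge-o(1)$. So $Y^-=\tau(Z^-)$ is rotational by Lemma~\ref{lem:nonrot}(1), and $Z^*\ge Y$ by Lemma~\ref{lem:nonrot}(2). If $Z^*=Y$ then
\[
f(Z^+)=M+f(Y)+o(1).
\]
If $Z^*>Y$ then $Z^-<Y^*\le Z$, so $Y^*=Z$ and
\[
f(Y^+)=M+f(Y)+o(1).
\]
In both cases $f(Y)\le o(1)$ by the definition of $M$. Hence $f(Y)\to0$, and \eqref{eqn:additive} gives $f(Z^-)\to M$.

Applying the claim repeatedly produces arbitrarily long strings of consecutive rotational cutting times. This contradicts Lemma~\ref{lem:nonrot}(3) and proves Theorem~\ref{thm:walters}.\qed

\section{Examples and Theorem~\ref{thm:size}}\label{sec:example}

\subsection{Lacunary pairs with $\beta>2$}

We first construct sequences $a$ and $b$ over $\{0,1,2\}$, and then find parameters that realize them. Write $\bar u$ for the result of replacing each letter $c$ of $u$ by $2-c$, and $u^\uparrow$ for the result of raising the last letter of $u$ by one. Put $Q(2)=0$ and choose any $Q(k)\in\{k-3,k-2\}$ for $k\ge3$. Note that $Q$ is non-decreasing. Define
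\[
u_0=2,\qquad u_1=22,\qquad u_k=u_{k-1}(\bar u_{Q(k)})^\uparrow\quad(k\ge2).
\]
Each $u_k$ ends with $1$ or $2$, so the recursion makes sense. Put $n_k=|u_k|$ and $n_{-1}=0$. Let $b$ be the limit of the $u_k$, and let $a=\bar b$.

\begin{lemma}\label{lem:order}
If $n_{k-1}\le n<n_k$ then $b_{n+1}^{n_k}\succ a_1^{n_k-n}$ and $\sigma^nb\preceq b$.
\end{lemma}
\begin{proof}
This is clear for $k\le1$, because $b$ begins with $221$. Let $k\ge2$ and put $i=Q(k)$. Then $b_{n+1}^{n_k}=u^\uparrow$ for a suffix $u$ of $\bar u_i$. By induction $a_1^{|u|}\preceq u\prec b_1^{|u|}$, so $a_1^{|u|}\prec u^\uparrow\preceq b_1^{|u|}$. We are done unless $u^\uparrow=b_1^{|u|}$. In that case $|u|<n_i$, because $(\bar u_i)^\uparrow$ does not begin with $2$. By induction $\sigma^{|u|}b$ exceeds $a$ within its first $n_i-1$ letters. On the other hand $\sigma^{n_k}b$ agrees with $a$ in its first $n_{Q(k+1)}-1\ge n_i-1$ letters. So $\sigma^{n_k}b\prec\sigma^{|u|}b$, and hence $\sigma^nb\prec b$.
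\end{proof}

Put $t_n=\sum_{i\ge1}(b_{n+i}-1)\beta^{-i}$. Then $t_0>\frac12$ when $\beta=2$ and $t_0<\frac12$ when $\beta=3$. Fix $\beta\in(2,3)$ with $t_0=\frac12$, and put $\alpha=(3-\beta)/2$.

Let $M=\sup_n|t_n|$. By Lemma~\ref{lem:order} both $\sigma^nb$ and $\sigma^na$ are at most $b$. Comparing each with $b$ at the first place where they differ, if there is one, gives $|t_n|-\frac12\le\beta^{-1}(2M-1)$. As $\beta>2$ this forces $M=\frac12$. So the numbers $x_n=t_n+\frac12$ lie in $[0,1]$, and they satisfy
\[
x_0=1,\qquad x_{n+1}=\beta x_n+\alpha-b_{n+1}.
\]

We check that no $x_n$ is zero. Put $d_k=x_{n_k}$. The recursion for $u_k$ gives $\beta^{n_{Q(k)}}d_{k-1}=d_k+d_{Q(k)}$ for $k\ge2$. Since $d_0=(\beta-1)/2>0$ and $Q(k)\le k-2$, all $d_k$ are positive by induction. Suppose $x_n=0$ with $n_{k-1}\le n<n_k$. By Lemma~\ref{lem:order} the sequence $\sigma^nb$ first exceeds $a$ at a position $j\le n_k-n$. Then $0=t_n+t_0\ge\beta^{-j}(x_{n+j}+x_j)$, so $x_{n+j}=0$. Repeating this gives $d_k=0$, a contradiction.

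Thus $x_n\in(0,1]$ for all $n$. It follows that $x_n=q_n$ and that $b$ is the limiting itinerary at $1$. Since $\beta+2\alpha=3$, it follows in the same way that $1-x_n=p_n$ and that $a$ is the itinerary of $0$.

By Lemma~\ref{lem:cut}(1), for $X\in\B$ the number $X^*$ is the first position at which $\sigma^Xb$ differs from $a$, and $X^+$ is multiple only if the two letters there differ by more than one. So the cutting times of $b$, and by symmetry those of $a$, are the $n_k$, and only $n_0$ and $n_1$ are multiple. As $n_k-n_{k-1}\ge n_{k-3}\ge n_{k-1}/4$ for $k\ge3$, the pair $(\alpha,\beta)$ is lacunary. For example, $Q(k)=k-2$ gives
\[
b=2\,2\,1\,01\,002\,00122\cdots,
\]
whose cutting times are the Fibonacci numbers, and $\beta\approx2.63$.

\subsection{Proof of Theorem~\ref{thm:size}}

Different choices of $Q$ give different cutting times, so there are uncountably many lacunary pairs with $2<\beta<3$.

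For an integer $C\ge2$, let $\mathcal E_C$ be the set of pairs with $1+1/C\le\beta\le C$ for which no cutting time greater than $C$ is multiple and, for every $n\ge2$, at most $C\log n$ cutting times lie in $[1,n]$. Every lacunary pair belongs to some $\mathcal E_C$, so it suffices to show that $\mathcal E_C$ has Hausdorff dimension zero. Implied constants now depend only on $C$.

By Lemma~\ref{lem:cut}(1), the words $a_1^n$ and $b_1^n$ are determined by their first $C$ letters and by the cutting times in $[1,n]$. So they take $e^{O(\log^2n)}$ values on $\mathcal E_C$. Iterating the definition of $F$ gives
\[
\alpha=(\beta-1)\sum_{i\ge1}a_i\beta^{-i},\qquad G(1/\beta)=0,\qquad\text{where } G(t)=-1+\sum_{i\ge1}(b_i-a_i)t^i .
\]
Put $\theta=C/(C+1)$. The series $G$ has bounded coefficients and $G(0)=-1$. By Jensen's formula it has at most $d=O(1)$ zeros $\zeta_i$ in the disc of radius $(1+\theta)/2$. The quotient of $G$ by the Blaschke product of these zeros for that disc is bounded, has no zeros there, and has modulus at least $1$ at the origin. Harnack's inequality therefore gives $\prod_i|t-\zeta_i|=O(|G(t)|)$ for $|t|\le\theta$.

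If $(\alpha',\beta')\in\mathcal E_C$ has the same words $a_1^n$ and $b_1^n$ as $(\alpha,\beta)$, then $G(1/\beta')=O(\theta^n)$. So $1/\beta'$ lies within $O(\theta^{n/d})$ of one of the $\zeta_i$. Moreover $\alpha'$ lies within $O(\theta^n)$ of a Lipschitz function of $\beta'$. Thus $\mathcal E_C$ is covered by $e^{O(\log^2n)}$ sets of diameter $O(\theta^{n/d})$ for every $n$, and its Hausdorff dimension is zero.\qed

\end{document}
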